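# A one-page proof of the Brummelhuis–Ruskai bound on ionization in strong magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brummelhuis and Ruskai proved that their one-dimensional models of an atom of charge $Z$ in a magnetic field $B$ bind at most $2Z+A_\alpha Z^{1+\alpha}$ electrons, for $B$ in a certain range. We show that, for all $Z,B>0$, binding already fails when
$$N\ge 2Z+1+4Z\log\big(1+\sqrt B/Z\big).$$
The proof uses one substitution, the triangle inequality, the fundamental theorem of calculus and the completion of a square. The same argument gives a bound with a single logarithm for the three-dimensional atom.

## 1. Introduction

### The model

Let $N\ge2$, $Z>0$, $B>0$, and put $\kappa=\sqrt B$. Consider
$$
h=\sum_{k=1}^N\big(-\kappa\,\partial_k^2-Z\,U_k(x_k)\big)+\sum_{j<k}W_{jk}(x_j-x_k),
$$
as a quadratic form on the functions in $H^1(\mathbb R^N)$ with finite potential energy.

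As in [BR2, §3.3], let $h_k$ be the $(N-1)$-particle Hamiltonian obtained by deleting all terms that involve $x_k$. Put
$$\Sigma=\min_k\,\inf\operatorname{spec}h_k .$$
Following [BR2], we say that $h$ has *no bound state* if $h\ge\Sigma$. For identical particles this is the inequality $E_0(N)\ge E_0(N-1)$ between ground state energies. In that case $h$ and $h_k$ may also be restricted to symmetric or to antisymmetric functions.

The Coulomb potential averaged over the $m$-th state of the lowest Landau band is
$$
V_m(x)=\frac1{\Gamma(m+1)}\int_0^\infty\frac{t^me^{-t}}{\sqrt{x^2+t}}\,dt\quad(m>-1),
$$
and by convention $V_{-1}(x)=1/|x|$; see [BRW]. The main theorem of Brummelhuis and Ruskai is the following.

**Theorem A** ([BR2, Theorem 1]). *Suppose that $0\le\nu\le2\mu$ and that, for all $j,k$,*
$$
U_k(x)\le V_\mu(x),\qquad W_{jk}(x)\ge \tfrac1{\sqrt2}\,V_{\nu-1}\big(x/\sqrt2\big). \tag{1}
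$$
*There are constants $a_1,a_2>0$, and for every $\alpha>0$ a constant $A_\alpha$, such that $h$ has no bound state if*
$$
N>2Z+A_\alpha Z^{1+\alpha}\qquad\text{and}\qquad a_2Z^{\gamma_\nu}\le B<a_1e^{Z^{\alpha/4}} .
$$
*Here $\gamma_\nu>2$ if $\nu=O(1)$, and $\gamma_\nu>3$ if $\nu=O(N)$.*

### Previous proofs

Two approaches are known.

**Localization.** The proof in [BR2] uses the Ruskai–Sigal method. It needs an $N$-body partition of unity with gradient estimates, separate analyses of an inner and an outer region, and the asymptotics of hydrogen in a strong field [AHS]. It also gives the threshold $3Z+1+AZ\log Z\,|\log(Z^2/B)|$, again for a restricted range of $B$ [BR2, Theorem 2].

**Multiplication by a weight.** Building on an idea of Benguria, Lieb [L] proved $N<2Z+1$ for atoms without a field by multiplying the Schrödinger equation by $|\mathbf r_k|$. For the simplest one-dimensional model, this method gave $N<2Z+1+c\sqrt B$ in [BR1].

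Seiringer [S] applied it to the three-dimensional atom in a homogeneous field and obtained
$$N<2Z+1+CZ\big(1+\log^2(B/Z^2)\big).$$
For fermions he obtained
$$N<2Z+1+CZ^{1/3}+CZ\min\big\{(B/Z^3)^{2/5},\,1+\log^2(B/Z^3)\big\}.$$
Hainzl and Seiringer [HS] adapted the argument to a density matrix model.

Although it is stated for a different operator, Seiringer's argument is the simplest earlier route to a bound of this strength that I know. It starts from a ground state, multiplies its equation by a regularized weight, and removes the regularization. The resulting error is an expectation in the unknown ground state. He bounds it by comparing ground state energies at two nuclear charges, and then inserts energy estimates from the work of Lieb, Solovej and Yngvason [LSY] or from [AHS].

### The new result

**Theorem 1.** *Let $a>0$ and $\mu\ge0$. Suppose that, for all $j,k$,*
$$
U_k(x)\le\min\Big\{a,\frac1{\sqrt{x^2+\mu}}\Big\},\qquad W_{jk}(x)\ge\frac1{\sqrt{x^2+4\mu}} . \tag{2}
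$$
*Then $h\ge\Sigma$ whenever*
$$
N\ge 2Z+1+4Z\log\Big(1+\frac{a\sqrt B}{2Z}\Big). \tag{3}
$$

Hypothesis (1) implies (2) with $a=2$, and Theorem A follows at once (Section 3). Theorem 1 is also stronger than the results of [BR2]. It has explicit constants, puts no restriction on $B$, and removes a factor $\log Z$ from their best bound.

The proof uses no partition of unity, no ground state (hence no HVZ theorem), no limiting argument and no energy estimate. The use of a weight together with the triangle inequality is due to Benguria and Lieb. Two changes account for the simplification.

1. The weight is cut off from *below* at a height $R$, and the kinetic energy that it multiplies is kept. This term absorbs all the errors in a single square.
2. Instead of multiplying an eigenvalue equation by the weight, we substitute $\psi=\sqrt S\,u$ in the quadratic form, where $S$ is the sum of the weights.

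Brummelhuis and Ruskai had observed that Lieb's method is a kind of localization. In [BR2, §4] they suggested that combining it with their inner/outer decomposition would give a single logarithm in the model with $m=0$. Theorem 1 proves such a bound for all models satisfying (1), without that decomposition.

## 2. Proof of Theorem 1

**The weight.** Let $R>1/a$ be the solution of $2ZR\log(aR)=\kappa$. Since $t-1\le t\log t$, we have $aR\le1+a\kappa/(2Z)$. Hence (3) gives
$$
\frac{N-1}2\ \ge\ Z+2Z\log(aR)\ =\ Z+\frac\kappa R . \tag{4}
$$
Define
$$w(x)=\max\big\{R,\sqrt{x^2+\mu}\,\big\},$$
so that $w\ge R$ and $|w'|\le1$.

The triangle inequality for the vectors $(x,\sqrt\mu)$ and $(-y,\sqrt\mu)$ gives $w(x)+w(y)\ge\sqrt{(x-y)^2+4\mu}$. Thus
$$
\big(w(x)+w(y)\big)\,W_{jk}(x-y)\ge1. \tag{5}
$$
By (2), $wU_k\le1$ where $w>R$, and $wU_k\le R\min\{a,1/|x|\}$ where $w=R$. Therefore
$$
ZwU_k\le Z+g,\qquad\text{where } g(x)=Z\big(R\min\{a,1/|x|\}-1\big)_+ . \tag{6}
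$$
Direct integration gives $\int_{\mathbb R}g=2ZR\log(aR)=\kappa$.

**The substitution.** Let $\psi$ be in the form domain of $h$. Write
$$w_k=w(x_k),\qquad S=\sum_k w_k,\qquad \psi=\sqrt S\,u .$$
All integrals below converge, because $R\le w_k\le S$ and $|\partial_kS|\le1$. Since $S$ is symmetric, $u$ has the same permutation symmetry as $\psi$.

Expand $|\nabla\psi|^2$ and drop the nonnegative term $|u\nabla\sqrt S|^2$. This gives
$$
|\nabla\psi|^2\ \ge\ S|\nabla u|^2+\operatorname{Re}(\bar u\nabla u)\cdot\nabla S\ \ge\ \sum_k\big(w_k|\nabla u|^2-|u||\partial_ku|\big). \tag{7}
$$

Let $P_k$ be the total potential of $h_k$. Apply $h_k\ge\Sigma$ to $u$ with $x_k$ fixed, multiply by $w_k$, and integrate over $x_k$:
$$
\int w_k\Big(\kappa\sum_{j\ne k}|\partial_ju|^2+(P_k-\Sigma)|u|^2\Big)\ge0. \tag{8}
$$
Now insert (7) and $|\psi|^2=\sum_kw_k|u|^2$ into the form of $h-\Sigma$, and discard the terms (8). What remains is
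$$
\begin{aligned}
\langle\psi,(h-\Sigma)\psi\rangle\ \ge\ &\sum_k\int\Big(\kappa w_k|\partial_ku|^2-\kappa|u||\partial_ku|-Zw_kU_k(x_k)|u|^2\Big)\\
&+\sum_{j<k}\int(w_j+w_k)\,W_{jk}(x_j-x_k)\,|u|^2 .
\end{aligned}\tag{9}
$$

**The square.** For $f\in H^1(\mathbb R)$ and every $x$,
$$
2|f(x)|^2=\int_{-\infty}^x(|f|^2)'-\int_x^\infty(|f|^2)'\ \le\ 2\int_{\mathbb R}|f||f'|. \tag{10}
$$
Apply this to $u$ in the variable $x_k$. By (6) and $\int g=\kappa$,
$$
\int Zw_kU_k(x_k)|u|^2\le Z\|u\|^2+\kappa\int|u||\partial_ku| .
$$
Insert this bound, (5) and $w_k\ge R$ into (9), and use $Rp^2-2pq\ge-q^2/R$:
$$
\begin{aligned}
\langle\psi,(h-\Sigma)\psi\rangle
&\ge\kappa\sum_k\int\big(R|\partial_ku|^2-2|u||\partial_ku|\big)+N\Big(\frac{N-1}2-Z\Big)\|u\|^2\\
&\ge N\Big(\frac{N-1}2-Z-\frac\kappa R\Big)\|u\|^2 .
\end{aligned}
$$
The right side is nonnegative by (4). ∎

## 3. Theorem 1 implies Theorem A

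**The hypotheses.** We need the standard bounds
$$
\frac1{\sqrt{x^2+m+1}}\le V_m(x)\quad(m\ge-1),\qquad V_m(x)\le\min\Big\{2,\frac1{\sqrt{x^2+m}}\Big\}\quad(m\ge0). \tag{11}
$$
They can be found in [BRW]; here is a proof.

For $m>-1$ we have $V_m(x)=\mathbb E\,(x^2+T)^{-1/2}$, where $T$ has density $t^me^{-t}/\Gamma(m+1)$. Also $\mathbb E\,T=m+1$, and $\mathbb E\,T^{-1}=1/m$ if $m>0$. The function $(x^2+t)^{-1/2}$ is convex in $t$ and concave in $1/t$, so Jensen's inequality gives both square-root bounds. The endpoint cases, $m=-1$ and $m=0$ respectively, are immediate. Finally, for $m\ge0$, log-convexity of $\Gamma$ gives
$$V_m(x)\le V_m(0)=\frac{\Gamma(m+\frac12)}{\Gamma(m+1)}\le\sqrt\pi<2 .$$

By (11), hypothesis (1) gives the bound on $U_k$ in (2) with $a=2$. It also gives
$$W_{jk}(x)\ge(x^2+2\nu)^{-1/2}\ge(x^2+4\mu)^{-1/2}.$$
Hence, for all $Z,B>0$, there is no bound state when
$$
N\ge N_*:=2Z+1+4Z\log\big(1+\sqrt B/Z\big). \tag{12}
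$$
This threshold does not depend on $\mu$ or $\nu$, which may therefore vary with $N$.

**The range of parameters.** Fix any $a_1>0$ and let $B<a_1e^{Z^{\alpha/4}}$. For $Z\ge1$,
$$\log\big(1+\sqrt B/Z\big)\le\log(1+\sqrt{a_1})+\tfrac12Z^{\alpha/4}.$$
So $N_*\le2Z+A_\alpha Z^{1+\alpha}$ with $A_\alpha=3+4\log(1+\sqrt{a_1})$.

If charges $Z<1$ are admitted, then for these $B<ea_1$. So $N_*$ is bounded and tends to $1$ as $Z\to0$, uniformly in $B$. Thus $N_*\le2\le N$ for $Z$ below some $z_0>0$, and enlarging $A_\alpha$ covers $z_0\le Z<1$.

This proves Theorem A, with no lower bound on $B$. ∎

The logarithmic bounds of [BR2] follow too. Since $1+y\le y^2$ for $y\ge2$, (12) gives
$$N_*\le2Z+1+4Z\log(B/Z^2)\qquad\text{for }B\ge4Z^2 .$$
For $Z\ge2$ this implies [BR2, Theorem 2]. When $B$ grows polynomially in $Z$, it replaces the bound $O(Z\log^2Z)$ of [BR2, Corollary 3] by $O(Z\log Z)$.

## 4. A by-product: the three-dimensional atom

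This section is not needed for Theorem A. Let $\mathbf B=(B,0,0)$, $\mathbf A=\frac12\mathbf B\times\mathbf r$ and $D=\boldsymbol\sigma\cdot(-i\nabla+\mathbf A)$. Let $E_N$ be the bottom of the spectrum of
$$
H_N=\sum_{k=1}^N\Big(D_k^2-\frac Z{|\mathbf r_k|}\Big)+\sum_{j<k}\frac1{|\mathbf r_j-\mathbf r_k|}
$$
on the antisymmetric, or the symmetric, tensor power of $L^2(\mathbb R^3;\mathbb C^2)$.

**Theorem 2.** *If $N\ge10Z+1+2Z\log_+(B/Z^2)$, then $E_N\ge E_{N-1}$.*

*Proof.* We first show that, for $R>0$ and compactly supported Lipschitz spinors $f$,
$$
\int_{|\mathbf r|<R}\frac{|f|^2}{|\mathbf r|}\le\big(4+\log_+(4BR^2)\big)\,\|f\|\,\|Df\|. \tag{13}
$$

Write $\mathbf r=(x,y)\in\mathbb R\times\mathbb R^2$ and $D=-i\sigma_1\partial_x+D_\perp$. The two terms anticommute, so $\|Df\|^2=\|\partial_xf\|^2+\|D_\perp f\|^2$. Let $\|\cdot\|_x$ denote the $L^2$ norm in $y$ at fixed $x$.

We have $D_\perp^2=(-i\nabla_y+\mathbf A)^2+B\sigma_1$. Together with the diamagnetic inequality $|\nabla_y|f||\le|(-i\nabla_y+\mathbf A)f|$ [LL, Theorem 7.21], this gives
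$$\big\|\nabla_y|f|\big\|_x\le\|D_\perp f\|_x+\sqrt B\,\|f\|_x.$$
Since $\operatorname{div}(y/|y|)=1/|y|$ in the plane, integration by parts gives
$$\int\frac{|f|^2}{|y|}\,dy\le2\|f\|_x\,\big\|\nabla_y|f|\big\|_x.$$
As $|\mathbf r|\ge\max\{|x|,|y|\}$, it follows that
$$
\int\frac{|f|^2}{|\mathbf r|}\,dy\le\min\Big\{2\sqrt B,\frac1{|x|}\Big\}\|f\|_x^2+2\|f\|_x\|D_\perp f\|_x .
$$
Integrate over $|x|<R$. The integral of the minimum is at most $2+\log_+(4BR^2)$, and $\|f\|_x^2\le\|f\|\|\partial_xf\|$ by (10). The last term contributes at most $2\|f\|\|D_\perp f\|$. This proves (13).

Now put
$$\ell=4+\log_+(B/Z^2),\qquad R=\frac1{Z\ell},\qquad w(\mathbf r)=\max\{R,|\mathbf r|\}.$$
Then $4BR^2\le B/Z^2$, so the constant in (13) is at most $\ell$.

Smooth compactly supported functions are a form core for $H_N$. For such a $\psi$, write $\psi=\sqrt S\,u$ with $w_k=w(\mathbf r_k)$ and $S=\sum_kw_k$. The matrix $\boldsymbol\sigma\cdot\nabla w$ has norm at most $1$, so, as in (7),
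$$|D_k\psi|^2\ge S|D_ku|^2-|u||D_ku|.$$
Apply (13) in the $k$-th variable and the Cauchy–Schwarz inequality in the others. Since $ZR\ell=1$, we get
$$
Z\int\frac{w_k}{|\mathbf r_k|}|u|^2\le Z\|u\|^2+\|u\|\,\|D_ku\| .
$$
Also $w_j+w_k\ge|\mathbf r_j-\mathbf r_k|$. Using $H_{N-1}\ge E_{N-1}$ with the $k$-th position and spin fixed, as in (8) and (9), we obtain
$$
\begin{aligned}
\langle\psi,(H_N-E_{N-1})\psi\rangle
&\ge\sum_k\big(R\|D_ku\|^2-2\|u\|\|D_ku\|\big)+N\Big(\frac{N-1}2-Z\Big)\|u\|^2\\
&\ge N\Big(\frac{N-1}2-Z-Z\ell\Big)\|u\|^2\ \ge\ 0 .\qquad∎
\end{aligned}
$$

For $B=Z^p$ with $p>3$, Theorem 2 gives $O(Z\log Z)$, where [S] gives $O(Z\log^2Z)$. The fermionic bound of [S] remains better when $B$ is of order $Z^3$. Neither theorem here gives the expected linear bound uniform in $B$, which is discussed in [BR1] and [S].
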